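\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\e{\epsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}

\begin{document}
\title[Reconstruction of order types]{On the reconstruction of order types and oriented matroids of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the reconstruction problem of Kelly and Ulam for combinatorial types of point configurations. We prove that for fixed $d$ and large $n$, the order type of $n$ points spanning $\mathbb{R}^d$ is determined by the multiset of order types of its $k$-point subsets whenever $k\geq n^{1-c}$, where $c=1/(300(d+1)^3)$. The same holds for all oriented matroids of rank $d+1$ and for their reorientation classes. Similar bounds hold for simple drawings of complete graphs, and for relational structures with a linear order that is uniformly quantifier-free definable from boundedly many parameters. All of these results follow from a theorem about mixtures: a multiset of polynomially many ordered structures on $n$ points is determined by the pooled multiset of their substructures on $n^{1-\Omega(1)}$ points.
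\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{$k$-deck} of a finite structure is the multiset of isomorphism types of its $k$-element substructures. The conjecture of Kelly and Ulam \cite{Kelly,Ulam} asserts that a graph on $n\geq 3$ vertices is determined by its $(n-1)$-deck. Kelly further conjectured that for each fixed $\ell$, the $(n-\ell)$-deck suffices once $n$ is large. These questions make sense for any kind of finite structure, and the answers vary considerably (see \cite{Bondy} for a survey). They are negative for tournaments \cite{Stockmeyer}, for $3$-uniform hypergraphs \cite{Kocay}, and for matroids \cite{Brylawski}. For graphs they remain open, although N\'ydl \cite{Nydl} showed that for every $\e>0$, decks of size $(1-\e)n$ can fail. They are positive for words and matrices \cite{KR,Scott,KLS}.

This paper is about the reconstruction problem for configurations of points. When subsets are given up to rigid motion, Pebody, Radcliffe, and Scott \cite{PRS} showed that the $18$-deck determines every finite subset of the plane. Boutin and Kemper \cite{BK} proved a result of the same kind for generic configurations up to projective equivalence. In those settings a few points fix a coordinate system in which every other point can be located exactly. In discrete geometry one usually keeps much less information, namely the \emph{order type} of Goodman and Pollack \cite{GP}.

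\begin{definition}\label{def:ot}
Suppose $V\subseteq \mathbb{R}^d$ is finite. Define $\chi_V\colon V^{d+1}\rightarrow\{-1,0,1\}$ by letting $\chi_V(v_0,\ldots,v_d)$ be the sign of $\det(v_1-v_0,\ldots,v_d-v_0)$. Two sets $V,V'$ have the same \emph{order type} if some bijection between them carries $\chi_V$ to $\chi_{V'}$.
\end{definition}

\begin{question}\label{q:main}
Is the order type of a large set of $n$ points in $\mathbb{R}^d$ determined by its $(n-1)$-deck? If so, how small a deck will do?
\end{question}

We know of no earlier treatment of Question \ref{q:main}, even for $d=2$. The work on recovering an order type from radial orderings \cite{ACKLV} concerns labeled data, whereas the difficulty in Question \ref{q:main} lies in the absence of labels.

The natural setting for the question is that of oriented matroids. When $V$ affinely spans $\mathbb{R}^d$, the map $\chi_V$ is a \emph{chirotope} of rank $d+1$. Chirotopes are commonly compared in three ways: up to relabeling, up to relabeling and a global sign, or up to relabeling, sign, and reorientation (see Subsection \ref{ss:chir}). The second is isomorphism of oriented matroids, and the third is the notion appropriate to projective arrangements. Our main result applies to each of them.

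\begin{theorem}\label{thm:om}
There is an absolute constant $C$ such that the following holds. Suppose $r\geq 2$, $\log n\geq Cr^3\log r$, and
$$
n^{1-1/(300r^3)}\leq k\leq n.
$$
Fix one of the three notions of equivalence above. Then any two chirotopes of rank $r$ on $n$ elements with the same $k$-deck are equivalent.
\end{theorem}

Neither realizability nor general position is assumed. Thus the analogue of Kelly's conjecture holds for order types in any fixed dimension, for oriented matroids of any fixed rank, and in particular for arrangements of pseudolines. It holds with decks of sublinear size, which N\'ydl's examples rule out for graphs. The rank may also grow with $n$, up to a small multiple of $(\log n/\log\log n)^{1/3}$.

The only geometric input to Theorem \ref{thm:om} is that a basis of an oriented matroid induces a linear order on the remaining elements, up to ties between interchangeable elements. This property can be stated for arbitrary relational structures. Call two elements of a structure \emph{twins} if the transposition exchanging them is an automorphism.

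\begin{definition}\label{def:orderable}
Suppose $\calL$ is a finite relational language and $t\geq 1$. A finite $\calL$-structure $M$ is \emph{$t$-orderable} if there are a quantifier-free formula $\varphi(x,y,\bar z)$ and a tuple $\bar a$ of $t$ distinct elements of $M$ with the following property. For every tuple $\bar b$ in $M$ with the same quantifier-free type as $\bar a$, the formula $\varphi(x,y,\bar b)$ defines a linear preorder on the elements outside $\bar b$, and any two tied elements are twins.
\end{definition}

\begin{theorem}\label{thm:orderable}
There is an absolute constant $C$ such that the following holds. Suppose $\calL$ has arity at most $\rho$, $\log n\geq C\rho^2t\log(2\rho t)$, and $n^{1-1/(300\rho^2t)}\leq k\leq n$. If $M$ is a $t$-orderable $\calL$-structure on $n$ elements, then every $\calL$-structure on $n$ elements with the same $k$-deck as $M$ is isomorphic to $M$.
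\end{theorem}

Theorem \ref{thm:orderable} applies, for example, to a hypergraph together with the order type of a point set on which it is drawn. The same method shows that simple drawings of large complete graphs are reconstructible up to weak isomorphism (Theorem \ref{thm:drawings}).

These theorems do not follow from the known results on ordered structures, because the order depends on parameters which the deck does not identify. What the deck provides is a sum, over roughly $n^t$ choices of parameters, of the decks of the resulting ordered structures. We are therefore led to a problem about mixtures.

\begin{definition}\label{def:array}
An \emph{array of arity $\rho$ and order $n$} is a map $A\colon [n]^{\rho}\rightarrow\Sigma$, where $\Sigma$ is a finite set. Given $S=\{s_1<\cdots<s_k\}\subseteq[n]$, let $A[S]$ be the array of order $k$ defined by
$$
A[S](i_1,\ldots,i_\rho)=A(s_{i_1},\ldots,s_{i_\rho}).
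$$
If $\calA$ is a multiset of arrays of order $n$, the \emph{$k$-deck of $\calA$} is the multiset of all $A[S]$ with $A\in\calA$ and $|S|=k$.
\end{definition}

A single word is determined by its $O(\sqrt n)$-deck, by work of Krasikov and Roditty \cite{KR} (see also \cite{Scott}). This was extended to arity $2$ by K\'os, Ligeti, and Sziklai \cite{KLS}, and to every arity by Zhong and Zhang \cite{ZZ}, who showed that a single array is determined by its $O_\rho(n^{\rho/(\rho+1)})$-deck. Mixtures of words have been studied as population recovery from the deletion channel, by Ban, Chen, Freilich, Servedio, and Sinha \cite{BCFSS} and by Narayanan \cite{Narayanan}. The sample bounds in those papers are subexponential only for mixtures of fewer than $n^{1/3}$ words. As Narayanan and Ren \cite{NR} point out, this does not reach even the $n$ cyclic shifts of one word. We show that sublinear decks determine multisets of any polynomial size.

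\begin{theorem}\label{thm:mix}
Suppose $\rho,t\geq 1$ are integers, $\log n\geq 10^5\rho^2t\log(2\rho t)$, and
$$
n^{1-1/(100\rho^2t)}\leq k\leq n.
$$
Let $\calA$ and $\calB$ be multisets, each consisting of at most $n^t$ arrays of arity $\rho$ and order $n$. If $\calA$ and $\calB$ have the same $k$-deck, then $\calA=\calB$.
\end{theorem}

We now describe the proof and the earlier ideas it uses. As in \cite{KR,Scott,KLS,ZZ}, equality of decks makes certain polynomials vanish to high order at $(1,\ldots,1)$. An integer polynomial with small coefficients cannot be too small near that point. Estimates of this kind go back to Borwein and Erd\'elyi \cite{BE} and are standard in trace reconstruction (see e.g.\ \cite{DOS}), where they have also been used to recover contiguous blocks of a word \cite{NR}. They allow us to condition a mixture on its values at a bounded number of locations. However, isolating one array out of $n^t$ may take about $t\log n$ locations, which is too many for these estimates.

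We get around this with a dichotomy. If the arrays show many different patterns on some large box, then conditioning on the rarest pattern shrinks the mixture by a power of $n$. This can happen only boundedly many times. Once it no longer happens, the remaining arrays span a space of small dimension. A Wronskian argument, of the kind used in Roth's lemma \cite{Roth}, then shows that on these arrays each individual entry is given \emph{exactly} by a linear combination of counts of small subarrays. Such expressions can be multiplied together logarithmically many times at little cost.

We also give two lower bounds. The first, deduced from a construction of Dud\'ik and Schulman \cite{DS}, shows that the deck in Theorem \ref{thm:om} cannot have bounded size, in contrast to \cite{PRS}. The second shows that some restriction on the rank is needed.

\begin{proposition}\label{prop:lower}\
\begin{enumerate}
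\item There is $c>0$ such that for all large $n$, there are two sets of $n$ points in the plane whose order types differ, even up to reflection, but have the same $k$-deck for all $k\leq\exp(c\sqrt{\log n})$.
\item For $r\geq 2$ and $n=r(r+1)/2$, there are two non-isomorphic chirotopes of rank $r$ on $n$ elements with the same $(n-1)$-deck.
\end{enumerate}
\end{proposition}

Several problems remain. We have not optimized the exponents, and the gap between Theorem \ref{thm:om} and Proposition \ref{prop:lower}(1) is wide. A similar gap is still open for words (see \cite{Angal}). Our results require $n$ to be very large, and say nothing about small configurations. It would also be interesting to find the rank at which reconstruction from the $(n-1)$-deck first fails. For chirotopes up to isomorphism, we show it lies between $(\log n)^{1/3-o(1)}$ and $\sqrt{2n}$ when $n$ is a triangular number.

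\subsection{Outline}
Section \ref{sec:pre} sets notation and gives background on decks and chirotopes. Section \ref{sec:poly} contains the estimates on polynomials, which are used in Section \ref{sec:mix} to prove Theorem \ref{thm:mix}. In Section \ref{sec:order} we pass from arrays to unordered structures, proving Theorem \ref{thm:orderable} and the result on drawings. Theorem \ref{thm:om} is proved in Section \ref{sec:om}, and Proposition \ref{prop:lower} in Section \ref{sec:lower}. A standard fact about parallel elements is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

After fixing notation in Subsection \ref{ss:not}, we describe in Subsection \ref{ss:stat} the functions of an array which can be computed from its deck. Subsection \ref{ss:chir} reviews chirotopes, and is not needed until Section \ref{sec:om}.

\subsection{Basic notation}\label{ss:not}
We write $[n]=\{1,\ldots,n\}$. Logarithms are natural unless a base is shown, and unions of multisets are taken with multiplicity. For a real polynomial $F$, we let $\|F\|$ be the sum of the absolute values of its coefficients. Note that $\|FG\|\leq\|F\|\|G\|$, and that $|F|\leq\|F\|$ on the unit torus.

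\subsection{Statistics of arrays}\label{ss:stat}
In this subsection the arity $\rho$, the set $\Sigma$, and the order $n$ are fixed.

\begin{definition}
Given an array $B$ of order at most $n$, let $N_B(A)$ be the number of sets $S\subseteq[n]$ with $A[S]=B$. We allow $B$ to have order $0$, in which case $N_B=1$. A \emph{statistic of degree at most $D$} is a real linear combination of functions $N_B$ with $B$ of order at most $D$.
\end{definition}

\begin{fact}\label{fact:stat}\
\begin{enumerate}
\item Suppose $f(A)$ counts the tuples $(u_1,\ldots,u_D)\in[n]^D$ satisfying a condition which depends only on the order relations and equalities among the $u_i$, and on the values $A(u_{i_1},\ldots,u_{i_\rho})$. Then $f$ is a statistic of degree at most $D$.
\item A product of statistics of degrees at most $D$ and $D'$ is a statistic of degree at most $D+D'$.
\end{enumerate}
\end{fact}
\begin{proof}
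For (1), group the tuples according to the set $T=\{u_1,\ldots,u_D\}$. The number of tuples counted with a given $T$ depends only on $A[T]$, and $|T|\leq D$. For (2), it suffices to consider $N_BN_{B'}$. This counts pairs of increasing tuples, so (1) applies.
\end{proof}

We will compare two multisets by taking the difference of their multiplicities.

\begin{definition}
A \emph{weighting} is an integer-valued function $\mu$ on the arrays of order $n$. We set $\|\mu\|=\sum_A|\mu(A)|$. We say $\mu$ is \emph{$D$-null} if $\sum_A\mu(A)f(A)=0$ for every statistic $f$ of degree at most $D$.
\end{definition}

The following is Kelly's counting lemma \cite{Kelly} in our setting.

\begin{fact}\label{fact:kelly}
Suppose $\calA$ and $\calB$ have the same $k$-deck, where $k\leq n$. Let $\mu(A)$ be the multiplicity of $A$ in $\calA$ minus its multiplicity in $\calB$. Then $\mu$ is $k$-null.
\end{fact}
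\begin{proof}
If $B$ has order $j\leq k$, then $\binom{n-j}{k-j}N_B(A)=\sum_{|S|=k}N_B(A[S])$. Summing over $\calA$ or over $\calB$ gives the same right-hand side.
\end{proof}

\subsection{Background on chirotopes}\label{ss:chir}
We use the following form of the axioms (see \cite[Theorem 3.6.2]{BLSWZ}).

\begin{definition}\label{def:chir}
Suppose $r\geq2$. A \emph{chirotope of rank $r$} on a finite set $V$ is an alternating map $\chi\colon V^r\rightarrow\{-1,0,1\}$ such that the following hold.
\begin{enumerate}
\item The $r$-sets on which $\chi$ is nonzero are the bases of a matroid on $V$.
\item For all $u,v,w,y\in V$ and $\bar x\in V^{r-2}$, the set
$$
\{\chi(u,v,\bar x)\chi(w,y,\bar x),\ -\chi(u,w,\bar x)\chi(v,y,\bar x),\ \chi(u,y,\bar x)\chi(v,w,\bar x)\}
$$
either equals $\{0\}$ or contains both $1$ and $-1$.
\end{enumerate}
\end{definition}

The words \emph{basis}, \emph{loop}, and \emph{parallel} refer to the matroid in (1). Given $\sigma\colon V\rightarrow\{-1,1\}$, the \emph{reorientation} $\chi^\sigma$ is defined by $\chi^\sigma(v_1,\ldots,v_r)=\sigma(v_1)\cdots\sigma(v_r)\chi(v_1,\ldots,v_r)$. Two chirotopes $\chi$ and $\chi'$ are
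\begin{enumerate}[(a)]
\item \emph{isomorphic} if some bijection of their ground sets carries $\chi$ to $\chi'$,
\item \emph{isomorphic up to sign} if $\chi$ or $-\chi$ is isomorphic to $\chi'$,
\item \emph{isomorphic up to reorientation} if some $\chi^\sigma$ is isomorphic to $\chi'$ up to sign.
\end{enumerate}
These are the three notions of equivalence in Theorem \ref{thm:om}.

For $T\subseteq V$, the restriction $\chi|_T$ is either a chirotope of rank $r$ or the zero map. Once a notion of equivalence is fixed, the \emph{$k$-deck of $\chi$} is the multiset of equivalence classes of the maps $\chi|_T$ with $|T|=k$. This discards the oriented matroid structure of the subsets of rank less than $r$, which only makes Theorem \ref{thm:om} stronger.

\section{Polynomials with vanishing moments}\label{sec:poly}

This section gives two bounds on the number of vanishing moments of a polynomial. The first concerns a single polynomial with integer coefficients. The second concerns all real polynomials in a space of small dimension. Throughout, $n\geq2$ is fixed and $E$ denotes an integer with $1\leq E\leq n$.

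\begin{definition}
A real polynomial $F=\sum_x a(x)z_1^{x_1}\cdots z_s^{x_s}$ is \emph{supported on $[n]^s$} if $a(x)=0$ for all $x\notin[n]^s$. It is \emph{$E$-flat} if $\sum_xa(x)q(x)=0$ for every polynomial $q$ of total degree less than $E$. We set
$$
\Omega_s(E)=\Big\{(e^{i\theta_1},\ldots,e^{i\theta_s}): |\theta_j|\leq\frac{E}{e^2sn}\text{ for all }j\Big\}\quad\text{and}\quad\Phi_s(E)=E\Big(\frac{E}{24sn}\Big)^s.
$$
\end{definition}

Observe that $\Phi_s(E)$ decreases as $s$ increases.

\subsection{A single polynomial}
We first show that a flat polynomial is small on $\Omega_s(E)$, and then that an integer polynomial cannot be very small there.

\begin{lemma}\label{lem:taylor}
If $F$ is supported on $[n]^s$ and is $E$-flat, then $|F|\leq\|F\|e^{-E}$ on $\Omega_s(E)$.
\end{lemma}
\begin{proof}
Fix $\theta$ as in the definition of $\Omega_s(E)$. By flatness,
$$
F(e^{i\theta_1},\ldots,e^{i\theta_s})=\sum_xa(x)\Big(e^{i\langle x,\theta\rangle}-\sum_{j<E}\frac{(i\langle x,\theta\rangle)^j}{j!}\Big).
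$$
For $x\in[n]^s$ we have $|\langle x,\theta\rangle|\leq E/e^2$. By Taylor's theorem, the expression in parentheses has absolute value at most $(E/e^2)^E/E!$, which is at most $e^{-E}$.
\end{proof}

\begin{lemma}\label{lem:mahler}
Suppose $F$ is a nonzero integer polynomial in $s$ variables, of any degree, and $H\geq\|F\|$. If $|F|\leq He^{-E}$ on $\Omega_s(E)$, then $\log H\geq\Phi_s(E)$.
\end{lemma}
\begin{proof}
The mean of $\log|F|$ over the unit torus is nonnegative. Indeed, by Jensen's formula it is at least the mean of $\log|G|$, where $G$ is the leading coefficient of $F$ as a polynomial in $z_s$. Repeating this $s$ times leaves a nonzero integer.

On the other hand, $\log|F|\leq\log H$ on the whole torus, and $\log|F|\leq\log H-E$ on $\Omega_s(E)$. The latter set has normalized measure $(E/(\pi e^2sn))^s$. Since $\pi e^2<24$, the mean of $\log |F|$ is at most $\log H-\Phi_s(E)$.
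\end{proof}

Taking $H=\|F\|$ and combining the two lemmas gives the following.

\begin{corollary}\label{cor:flat}
If a nonzero integer polynomial $F$ is supported on $[n]^s$ and is $E$-flat, then $\log\|F\|\geq\Phi_s(E)$.
\end{corollary}

\subsection{Spaces of small dimension}
Corollary \ref{cor:flat} is of little direct use for a linear combination of integer polynomials, since clearing denominators may make its coefficients enormous. We instead apply Lemma \ref{lem:mahler} to a Wronskian, whose size does not depend on the combination.

\begin{lemma}[Wronskian lemma]\label{lem:wronskian}
Suppose $Z$ is a real vector space of dimension at most $d$, spanned by polynomials which are supported on $[n]^\rho$ and have coefficients in $\{0,1\}$. If
$$
d^2\log(4n^\rho)<\Phi_\rho(E),
$$
then no nonzero element of $Z$ is $(E+d)$-flat.
\end{lemma}
\begin{proof}
Suppose $P\in Z$ is nonzero and $(E+d)$-flat. Decreasing $d$ preserves both this and the hypothesis, so we may assume $d=\dim Z$. Choose a basis $P_1,\ldots,P_d$ of $Z$ from the given spanning set. After reordering the basis and rescaling $P$, we may assume
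$$
P=P_1+c_2P_2+\cdots+c_dP_d,\qquad |c_i|\leq1\text{ for all }i.
$$
Let $\lambda(x)=x_1+nx_2+\cdots+n^{\rho-1}x_\rho$ and $\Lambda=2n^\rho$. On $[n]^\rho$, the linear form $\lambda$ is injective and takes values between $1$ and $\Lambda$. Let $\partial$ be the linear operator which multiplies each monomial $z^x$ by $\lambda(x)$, and set
$$
F=\det\big(\partial^{\,j-1}P_i\big)_{1\leq i,j\leq d}.
$$
Then $F$ has integer coefficients.

We claim $F\neq0$. A change of basis of $Z$ multiplies $F$ by a nonzero constant. By Gaussian elimination, $Z$ has a basis whose $i$th member is $z^{y_i}$ plus terms with smaller values of $\lambda$, where $y_1,\ldots,y_d\in[n]^\rho$ are distinct. For this basis, the coefficient of $z^{y_1+\cdots+y_d}$ in the determinant is $\det(\lambda(y_i)^{j-1})$, because every other contribution has a smaller value of $\lambda$. This is a nonzero Vandermonde determinant, proving the claim.

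Set $H=d\cdot d!\cdot\Lambda^{d^2}$. Each entry of the matrix satisfies $\|\partial^{\,j-1}P_i\|\leq n^\rho\Lambda^{d-1}\leq\Lambda^d$, so $\|F\|\leq H$. Replacing $P_1$ by $P$ does not change the determinant. Since $\lambda^{j-1}$ is a polynomial of degree less than $d$, each $\partial^{\,j-1}P$ is $E$-flat. Lemma \ref{lem:taylor} then gives $|\partial^{\,j-1}P|\leq d\Lambda^de^{-E}$ on $\Omega_\rho(E)$. Expanding the determinant, we find that on $\Omega_\rho(E)$,
$$
|F|\leq d!\cdot d\Lambda^de^{-E}\cdot\Lambda^{d(d-1)}=He^{-E}.
$$
By Lemma \ref{lem:mahler} and the inequality $d\cdot d!\leq2^{d^2}$, we conclude that $\Phi_\rho(E)\leq\log H\leq d^2\log(2\Lambda)$. This contradicts the hypothesis.
\end{proof}

\section{Mixtures of arrays}\label{sec:mix}

In this section we prove Theorem \ref{thm:mix}. Subsections \ref{ss:cond} and \ref{ss:few} treat the two sides of the dichotomy described in the introduction, and Subsection \ref{ss:proof} combines them. All arrays have arity $\rho$, and have order $n$ unless stated otherwise.

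\subsection{Conditioning on intervals}\label{ss:cond}
Our first lemma says that a null weighting stays null, to a lower degree, when we prescribe the subarray on a union of intervals. What makes it useful is that the number of variables depends only on the number of intervals, not on their lengths.

\begin{lemma}[Conditioning lemma]\label{lem:cond}
Suppose $\mu$ is a nonzero $k$-null weighting, where $k\leq n$. Let $W\subseteq[n]$ be a union of at most $h$ intervals, and let $m\geq1$ be an integer. Assume $E=k-|W|-m$ is positive and
\begin{align}\label{al:cond}
\log\|\mu\|+(|W|+m)\log n<\Phi_{2h}(E).
\end{align}
Given an array $B$ of order $|W|$, define $\mu'(A)=\mu(A)$ if $A[W]=B$, and $\mu'(A)=0$ otherwise. Then $\mu'$ is $m$-null.
\end{lemma}
\begin{proof}
If $W$ is empty then $\mu'=\mu$, so assume $W=\{w_1<\cdots<w_\ell\}$ with $\ell\geq1$. Let $J$ be the set of indices $j$ such that $w_j$ is an endpoint of a maximal interval of $W$. Then $1\leq|J|\leq2h$. For a set $S=\{s_1<\cdots<s_\ell\}\subseteq[n]$, write $\pi(S)=(s_j)_{j\in J}$. We have
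\begin{align}\label{al:pi}
\pi(S)=\pi(W)\quad\text{if and only if}\quad S=W.
\end{align}
Indeed, if $w_j$ and $w_{j'}$ are the endpoints of a maximal interval, then $w_{j'}-w_j=j'-j$. Hence $s_j=w_j$ and $s_{j'}=w_{j'}$ force $s_i=w_i$ for all $j\leq i\leq j'$.

Fix an array $B'$ of order at most $m$. For $x\in[n]^J$, define the integer
$$
a(x)=\sum_A\mu(A)N_{B'}(A)\,\big|\{S: A[S]=B\text{ and }\pi(S)=x\}\big|,
$$
and let $F=\sum_xa(x)z^x$. Then $\|F\|\leq\|\mu\|n^{m+\ell}$.

We show $F$ is $E$-flat. Let $q(x)=\prod_{j\in J}x_j^{\alpha_j}$ be a monomial of degree less than $E$. Then
$$
\sum_xa(x)q(x)=\sum_A\mu(A)N_{B'}(A)f(A),\quad\text{where}\quad f(A)=\sum_{S:\,A[S]=B}\ \prod_{j\in J}s_j^{\alpha_j}.
$$
Now $f(A)$ counts the ways to choose $s_1<\cdots<s_\ell$ with $A[S]=B$, together with a sequence of $\alpha_j$ elements of $[n]$ not exceeding $s_j$ for each $j\in J$. By Fact \ref{fact:stat}, $N_{B'}f$ is a statistic of degree at most $m+\ell+E=k$. Since $\mu$ is $k$-null, the sum vanishes.

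If $F$ were nonzero, Corollary \ref{cor:flat} would give $\log\|F\|\geq\Phi_{|J|}(E)\geq\Phi_{2h}(E)$, contradicting (\ref{al:cond}). So $F=0$. By (\ref{al:pi}),
$$
\sum_A\mu'(A)N_{B'}(A)=a(\pi(W))=0.
$$
As $B'$ was arbitrary, $\mu'$ is $m$-null.
\end{proof}

\subsection{Sets of arrays with few patterns}\label{ss:few}
Given a set $\calY$ of arrays and a set $Q\subseteq[n]^\rho$, a \emph{pattern of $\calY$ on $Q$} is the restriction to $Q$ of some map $A\in\calY$. We next show that when there are few patterns, some member of $\calY$ can be isolated by a statistic of low degree. The halving argument at the end of the proof is standard (see e.g.\ \cite{WY}).

\begin{lemma}[Isolation lemma]\label{lem:isolate}
Let $\calY$ be a nonempty set of arrays. Suppose $[n]^\rho$ is partitioned into sets $Q$ so that the numbers of patterns of $\calY$ on these sets sum to at most $d$. Assume $1\leq E\leq n$ and $d^2\log(4n^\rho)<\Phi_\rho(E)$. Then there are $A_0\in\calY$ and a statistic $f$ of degree at most
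$$
(E+d+\rho)\log_2|\calY|
$$
such that $f(A_0)=1$ and $f(A)=0$ for all $A\in\calY\setminus\{A_0\}$.
\end{lemma}
\begin{proof}
Fix a symbol $\xi\in\Sigma$. For each array $A$, let
$$
P_A=\sum_{x\in[n]^\rho:\,A(x)=\xi}z^x,
$$
and let $Z$ be the real span of $\{P_A:A\in\calY\}$. The terms of $P_A$ with exponents in a part $Q$ are determined by the restriction of $A$ to $Q$. Consequently, $\dim Z\leq d$.

For each polynomial $q$ of degree less than $E+d$, consider the linear functional on $Z$ which sends $\sum_xa(x)z^x$ to $\sum_xa(x)q(x)$. By Lemma \ref{lem:wronskian}, these functionals have no common zero other than $0$. They form a vector space, so they make up the whole dual of $Z$. In particular, given $p\in[n]^\rho$, one of them extracts the coefficient of $z^p$. That is, there is $q$ of degree less than $E+d$ such that for all $A\in\calY$,
\begin{align}\label{al:entry}
\sum_{x:\,A(x)=\xi}q(x)=\begin{cases}1&\text{ if }A(p)=\xi,\\0&\text{ otherwise.}\end{cases}
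\end{align}
Expanding $q$ into monomials and applying Fact \ref{fact:stat}(1) as in the proof of Lemma \ref{lem:cond}, we see that the left side of (\ref{al:entry}) is a statistic of degree at most $E+d+\rho$.

If $|\calY|\geq2$, choose $p$ at which the members of $\calY$ do not all agree, and let $\xi$ be a least frequent value among those they take there. Imposing the condition $A(p)=\xi$ leaves a nonempty set of at most $|\calY|/2$ arrays. Continuing in this way, we find at most $\log_2|\calY|$ such conditions which are satisfied by exactly one member $A_0$ of $\calY$. Let $f$ be the product of the corresponding statistics (\ref{al:entry}). The bound on its degree follows from Fact \ref{fact:stat}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}}\label{ss:proof}
Set
$$
c=\frac1{100\rho^2t},\qquad\e=\frac1{10\rho},\qquad\gamma=n^{1/(100\rho)},\qquad m=\lceil n^{1-\e}\rceil.
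$$
We will use the hypothesis on $n$ in the form
\begin{align}\label{al:gamma}
\gamma\geq(400\rho t)^{10\rho t}\log n.
\end{align}
To check this, note first that $\frac12\log\gamma\geq500\rho t\log(2\rho t)\geq10\rho t\log(400\rho t)$. Second, since $\log n\geq(200\rho)^2$, we have $\frac12\log\gamma\geq\sqrt{\log n}\geq\log\log n$. Adding these gives (\ref{al:gamma}).

Suppose $\calA\neq\calB$, and let $\mu$ be the difference of their multiplicities. Then $0<\|\mu\|\leq2n^t$, and $\mu$ is $k$-null by Fact \ref{fact:kelly}. Partition $[n]$ into at most $2n^\e$ intervals, each of length at most $m$. By a \emph{box} we mean a product of $\rho$ of these intervals. The boxes partition $[n]^\rho$, and there are at most $2^\rho n^{1/10}$ of them.

\vspace{2mm}
\noindent\underline{Step 1: reducing the number of patterns.} Let $\calY_0$ be the support of $\mu$. Suppose $\calY_i$ has been defined and has more than $n^{1/4}$ patterns on some box $Q_{i+1}$. Choose a least frequent such pattern, and let $\calY_{i+1}$ be the set of members of $\calY_i$ with this pattern. Then $1\leq|\calY_{i+1}|\leq n^{-1/4}|\calY_i|$. Since $|\calY_0|\leq2n^t$ and $n>16$, the process stops at some $\calY_R$ with $R\leq4t$. This set has at most $n^{1/4}$ patterns on every box.

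Let $W$ be the union of the intervals which occur as factors of $Q_1,\ldots,Q_R$. There are at most $h=4\rho t$ of them. Choose any $A_1\in\calY_R$, and set
$$
B=A_1[W]\quad\text{and}\quad\calY=\{A\in\calY_0:A[W]=B\}.
$$
Each $Q_i$ is contained in $W^\rho$, so $A_1\in\calY\subseteq\calY_R$. Let $\mu'$ agree with $\mu$ on $\calY$ and vanish elsewhere.

\vspace{2mm}
\noindent\underline{Step 2: $\mu'$ is $m$-null.} We verify the hypotheses of Lemma \ref{lem:cond}. Since $n^{\e-c}\geq\gamma\geq20\rho t$,
$$
|W|+m\leq5\rho tm\leq10\rho tn^{1-\e}\leq n^{1-c}/2.
$$
Hence $E=k-|W|-m\geq n^{1-c}/2$. As $(8\rho t+1)c\leq9/(100\rho)$, this yields
$$
\Phi_{2h}(E)\geq\frac{n^{1-c}}2\Big(\frac{n^{-c}}{384\rho t}\Big)^{8\rho t}\geq\frac{\gamma\, n^{1-\e}}{2(384\rho t)^{8\rho t}}>12\rho t\,n^{1-\e}\log n,
$$
where the last inequality is by (\ref{al:gamma}). The left side of (\ref{al:cond}) is at most
$$
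\log(2n^t)+10\rho t\,n^{1-\e}\log n\leq12\rho t\,n^{1-\e}\log n.
$$
So Lemma \ref{lem:cond} applies, and $\mu'$ is $m$-null.

\vspace{2mm}
\noindent\underline{Step 3: isolating an array.} We apply Lemma \ref{lem:isolate} to $\calY$ and the partition into boxes, with parameters
$$
d=\lfloor2^\rho n^{7/20}\rfloor\quad\text{and}\quad E'=\Big\lfloor\frac m{4t\log n}\Big\rfloor\geq\frac{n^{1-\e}}{8t\log n}.
$$
By Step 1, the total number of patterns is at most $d$. Since $(\rho+1)\e\leq1/5$, and $192\rho t\log n\leq\gamma$ by (\ref{al:gamma}), we have
$$
\Phi_\rho(E')\geq\frac{n^{1-(\rho+1)\e}}{(192\rho t\log n)^{\rho+1}}\geq n^{4/5}\gamma^{-2\rho}=n^{0.78}.
$$
On the other hand, (\ref{al:gamma}) also gives
$$
d^2\log(4n^\rho)\leq4^\rho n^{7/10}\cdot2\rho\log n\leq\gamma n^{7/10}\leq n^{0.71}.
$$
Thus Lemma \ref{lem:isolate} provides an array $A_0\in\calY$ and a statistic $f$. We have $d+\rho\leq n^{0.36}\leq E'$ and $\log_2|\calY|\leq2t\log n$, so the degree of $f$ is at most $2E'\cdot2t\log n\leq m$. By Step 2,
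$$
0=\sum_A\mu'(A)f(A)=\mu(A_0).
$$
But $A_0$ lies in the support of $\mu$. This contradiction proves Theorem \ref{thm:mix}. \qed

\section{Structures with a definable order}\label{sec:order}

We now transfer Theorem \ref{thm:mix} to unordered structures. Subsection \ref{ss:pres} lists the properties needed for the transfer. Subsections \ref{ss:rel} and \ref{ss:draw} verify them for orderable structures and for drawings.

\subsection{Presentations}\label{ss:pres}
Consider a class $\calO$ of objects, each with a finite ground set, together with an equivalence relation on $\calO$. Assume that each $M\in\calO$ has a restriction $M|_T\in\calO$ to every subset $T$ of its ground set. The $k$-deck of $M$ is the multiset of equivalence classes of its restrictions to $k$-sets.

\begin{definition}\label{def:pres}
A \emph{$(\rho,t)$-presentation} of $\calO$ assigns to each $M\in\calO$ on $n>t$ elements a multiset $\calA(M)$ of at most $(2n)^t$ arrays of arity $\rho$ and order $n-t$, so that the following hold.
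\begin{enumerate}
\item If $M$ and $M'$ are equivalent, then $\calA(M)=\calA(M')$.
\item If $\calA(M)$ and $\calA(M')$ have a common member, then $M$ and $M'$ are equivalent.
\item For $t<k\leq n$, the $(k-t)$-deck of $\calA(M)$ is the union of the multisets $\calA(M|_T)$ over all $k$-sets $T$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:transfer}
Suppose $\calO$ has a $(\rho,t)$-presentation, $\log n\geq10^6\rho^2t\log(2\rho t)$, and $n^{1-1/(300\rho^2t)}\leq k\leq n$. Let $M,M'\in\calO$ have $n$ elements and the same $k$-deck. If $\calA(M)$ is nonempty, then $M$ and $M'$ are equivalent.
\end{proposition}
\begin{proof}
By (1) and (3), $\calA(M)$ and $\calA(M')$ have the same $(k-t)$-deck. We apply Theorem \ref{thm:mix} with $n-t$, $k-t$, and $2t$ in place of $n$, $k$, and $t$. The hypothesis on $n$ implies $t\leq\sqrt n$ and $n^{1/(600\rho^2t)}\geq2$. Therefore $(2n)^t\leq(n-t)^{2t}$,
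$$
\log(n-t)\geq\tfrac12\log n\geq10^5\rho^2(2t)\log(4\rho t),
$$
and
$$
k-t\geq2n^{1-1/(200\rho^2t)}-t\geq(n-t)^{1-1/(200\rho^2t)}.
$$
So Theorem \ref{thm:mix} gives $\calA(M)=\calA(M')$, and (2) finishes the proof.
\end{proof}

\subsection{Relational structures}\label{ss:rel}
All of our presentations use the following construction. Let $M$ be a relational structure of arity at most $\rho$ on $n>t$ elements, and let $\bar b$ be a tuple of $t$ distinct elements. Let $\preceq$ be a linear preorder on the other elements in which tied elements are twins. List these elements as $v_1\preceq\cdots\preceq v_{n-t}$, and define an array $A(M,\bar b,\preceq)$ by sending $(p_1,\ldots,p_\rho)$ to the quantifier-free type of $(\bar b,v_{p_1},\ldots,v_{p_\rho})$ in $M$.

\begin{fact}\label{fact:code}
In the situation above, the following hold.
\begin{enumerate}
\item The array $A(M,\bar b,\preceq)$ does not depend on how ties are broken.
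\item It determines $M$ up to isomorphism.
\item If $S\subseteq[n-t]$ is nonempty and $T$ consists of $\bar b$ and the $v_i$ with $i\in S$, then
$$
A(M,\bar b,\preceq)[S]=A(M|_T,\bar b,\preceq).
$$
\end{enumerate}
\end{fact}
\begin{proof}
Two listings differ by a product of transpositions of tied elements. This is an automorphism of $M$ fixing $\bar b$, so (1) holds. Every tuple of length at most $\rho$ has its entries among $\bar b$ and at most $\rho$ of the $v_i$, so the array records which relations it satisfies. This gives (2). Finally, twins in $M$ remain twins in any substructure containing them, and quantifier-free types are unchanged in substructures. This gives (3).
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:orderable}.}
Let $\varphi$ and $\bar a$ be as in Definition \ref{def:orderable}. Call a tuple in an $\calL$-structure \emph{admissible} if it has the same quantifier-free type as $\bar a$. Let $\calO$ be the class of finite $\calL$-structures in which, for every admissible $\bar b$, the formula $\varphi(x,y,\bar b)$ defines a linear preorder $\preceq_{\bar b}$ outside $\bar b$ whose tied elements are twins. Equivalence in $\calO$ is isomorphism. This class is closed under substructures and contains $M$.

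Suppose $M'$ has $n$ elements and the same $k$-deck as $M$. If a structure is not in $\calO$, this is witnessed by a substructure on at most $t+\rho+2\leq k$ elements. Every such substructure of $M'$ embeds in $M$, so $M'\in\calO$.

For $N\in\calO$, let $\calA(N)$ consist of the arrays $A(N,\bar b,\preceq_{\bar b})$, one for each admissible $\bar b$. Conditions (1) and (2) of Definition \ref{def:pres} follow from parts (1) and (2) of Fact \ref{fact:code}. For condition (3), note that admissibility and $\preceq_{\bar b}$ are unchanged in substructures containing $\bar b$. So choosing an admissible tuple of $N$ and $k-t$ further elements is the same as choosing a $k$-set $T$ and an admissible tuple of $N|_T$. The corresponding arrays agree by Fact \ref{fact:code}(3). Since $\calA(M)$ is nonempty, Proposition \ref{prop:transfer} shows $M\cong M'$. \qed

\subsection{Drawings of complete graphs}\label{ss:draw}
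A drawing of a graph in the plane is \emph{simple} if any two edges share at most one point, which is either a common endpoint or a proper crossing. Two simple drawings of $K_n$ are \emph{weakly isomorphic} if some bijection of their vertices preserves the pairs of edges that cross. The $k$-deck of a drawing is the multiset of weak isomorphism classes of its subdrawings on $k$ vertices.

\begin{theorem}\label{thm:drawings}
For all sufficiently large $n$ and all $n^{1-1/9600}\leq k\leq n$, two simple drawings of $K_n$ with the same $k$-deck are weakly isomorphic.
\end{theorem}
\begin{proof}
A \emph{rotation system} assigns to each vertex a cyclic order of the other vertices. A drawing has a rotation system, given by the clockwise order of the edges at each vertex, and passing to a subdrawing restricts it. Call two rotation systems equivalent if they agree after relabeling and possibly reversing all of the cyclic orders. By \cite{PT,Kyncl}, two simple drawings of a complete graph on at least five vertices are weakly isomorphic if and only if their rotation systems are equivalent. It therefore suffices to give a $(4,2)$-presentation of the class of rotation systems.

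View a rotation system $M$ as a structure with one $4$-ary relation, and let $M^-$ be its reverse. For distinct vertices $u,v$, the cyclic order at $u$, read starting from $v$, linearly orders the remaining vertices. Let $\calA(M)$ consist of the resulting arrays for all pairs $(u,v)$, in both $M$ and $M^-$. This is a nonempty multiset of $2n(n-1)$ arrays. The conditions of Definition \ref{def:pres} follow from Fact \ref{fact:code} as in the preceding proof. Now apply Proposition \ref{prop:transfer}.
\end{proof}

\section{Oriented matroids}\label{sec:om}

This section proves Theorem \ref{thm:om}. We first show that an ordered basis sorts the remaining elements of a chirotope. Sorting a configuration relative to a few of its points is a familiar device in isomorphism testing for order types \cite{GP,AILOW}. We need a version which allows degeneracies and is compatible with restriction.

Let $\chi$ be a chirotope of rank $r$ on $V$, and let $\bar b=(b_1,\ldots,b_r)$ satisfy $\chi(\bar b)\neq0$. We call $\bar b$ an \emph{ordered basis}. Write $\bar b[i\to u]$ for the tuple obtained by replacing $b_i$ with $u$, and similarly for two replacements. The \emph{sign vector} of $u$ is $x(u)=(x_1(u),\ldots,x_r(u))$, where
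$$
x_i(u)=\chi(\bar b[i\to u]).
$$
Note that $x(u)=0$ exactly when $u$ is a loop. We regard $\chi$ as a relational structure, with one $r$-ary relation for $\chi=1$ and one for $\chi=-1$.

\begin{lemma}\label{lem:sort}
There is a rule, depending only on the values of $\chi$ on $\{b_1,\ldots,b_r,u,v\}$, which defines a linear preorder $u\preceq_{\bar b}v$ on the elements outside $\bar b$ in which tied elements are twins.
\end{lemma}
\begin{proof}
Elements with different sign vectors are ordered by comparing those vectors lexicographically. Elements with sign vector $0$ are all declared tied. They are loops, so they are twins.

Now let $U$ be the set of elements outside $\bar b$ with a given nonzero sign vector, and let $i$ be the first index at which this vector is nonzero. For $j\neq i$, set
$$
y_j(u,v)=\chi(\bar b[i\to u,\,j\to v]).
$$
We claim the relation $y_j(u,v)\geq0$ is a linear preorder on $U$. It is reflexive and total because $\chi$ is alternating. For transitivity, fix $u,v,w\in U$. Apply Definition \ref{def:chir}(2) to $u,v,w,b_j$, where $\bar x$ consists of the entries of $\bar b$ other than $b_i$ and $b_j$. The values $y_j(u,b_j)$, $y_j(v,b_j)$, and $y_j(w,b_j)$ all equal $x_i(u)\neq0$. Dividing by this common sign, we find that
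$$
\{y_j(u,v),\ -y_j(u,w),\ y_j(v,w)\}
$$
equals $\{0\}$ or contains both $1$ and $-1$. So if $y_j(u,v)\geq0$ and $y_j(v,w)\geq0$, then $y_j(u,w)\geq0$, proving the claim. We order $U$ by the lexicographic combination of these $r-1$ preorders.

Suppose distinct $u,v\in U$ are tied, so that $y_j(u,v)=0$ for all $j\neq i$. The tuple $\bar b[i\to u]$ is a basis, and $u$ is the only one of its entries which can be exchanged for $v$ to give another basis. Hence the fundamental circuit of $v$ with respect to this basis is $\{u,v\}$, and $u$ and $v$ are parallel. By Fact \ref{fact:parallel} in the appendix, there is a sign $\eta$ such that $\chi(v,\bar w)=\eta\chi(u,\bar w)$ for all $\bar w\in V^{r-1}$. Since $x_i(u)=x_i(v)\neq0$, we have $\eta=1$. As $\chi$ vanishes on tuples containing both $u$ and $v$, it follows that $u$ and $v$ are twins.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:om}.}
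Let $\calO$ consist of the chirotopes of rank $r$ and the zero maps. For each of the notions (a)--(c) in Subsection \ref{ss:chir}, we give an $(r,r)$-presentation of $\calO$. To do so, we define a set of \emph{frames} of $\chi$. Each frame $f$ includes an ordered basis $\bar b$, and determines a chirotope $\chi_f$ on $V$ which is equivalent to $\chi$.
\begin{enumerate}[(a)]
\item For isomorphism, a frame is an ordered basis, and $\chi_f=\chi$.
\item For isomorphism up to sign, a frame is an ordered basis $\bar b$, and $\chi_f=\chi(\bar b)\chi$.
\item For isomorphism up to reorientation, a frame is an ordered basis $\bar b$ together with a sign for each of its entries. We let $\chi_f$ be the chirotope $\pm\chi^\sigma$ such that $\sigma$ extends these signs, $\chi_f(\bar b)=1$, and every non-loop outside $\bar b$ has a sign vector in $\chi_f$ whose first nonzero entry is $1$.
\end{enumerate}
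The chirotope in (c) exists and is unique. Indeed, the condition $\chi_f(\bar b)=1$ fixes the global sign. For $u$ outside $\bar b$, changing $\sigma(u)$ negates the sign vector of $u$ and leaves the sign vectors of the other elements alone. If $u$ is a loop, it does not change the chirotope at all.

Let $\calA(\chi)$ consist of the arrays $A(\chi_f,\bar b,\preceq_{\bar b})$, one for each frame $f$, where $\preceq_{\bar b}$ is the preorder given by Lemma \ref{lem:sort} for $\chi_f$. There are at most $2^rn^r$ frames. A chirotope has at least one, and a zero map has none. We check the conditions of Definition \ref{def:pres}.

An isomorphism carries frames to frames and preserves their arrays. In cases (b) and (c), replacing $\chi$ by $-\chi$ changes no $\chi_f$. In case (c), a frame of $\chi^\tau$ gives the same chirotope as the frame of $\chi$ obtained by multiplying its signs by $\tau$. So condition (1) holds. If frames $f$ of $\chi$ and $f'$ of $\chi'$ give the same array, then $\chi_f$ and $\chi'_{f'}$ are isomorphic by Fact \ref{fact:code}(2). Hence $\chi$ and $\chi'$ are equivalent, and condition (2) holds.

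Finally, the frames of $\chi|_T$ are exactly the frames of $\chi$ whose basis lies in $T$. For such a frame we have $(\chi|_T)_f=\chi_f|_T$, and the preorder for $\chi_f|_T$ is the restriction of that for $\chi_f$. Condition (3) therefore follows from Fact \ref{fact:code}(3).

We can now apply Proposition \ref{prop:transfer} with $\rho=t=r$. Since $\log(2r^2)\leq3\log r$, the theorem holds with $C=3\cdot10^6$. \qed

\section{Lower bounds}\label{sec:lower}

In this section we prove Proposition \ref{prop:lower}. Part (1) encodes words as planar point sets, and relies on the following result.

\begin{theorem}[Dud\'ik--Schulman \cite{DS}]\label{thm:ds}
There is $c_0>0$ such that for all large $N$, there are two distinct binary words of length $N$ with the same $k$-deck for all $k\leq\exp(c_0\sqrt{\log N})$.
\end{theorem}

\noindent{\bf Proof of Proposition \ref{prop:lower}.}
For (1), take the words from Theorem \ref{thm:ds} with $N=\lfloor n/3\rfloor$. Add $000$ to the front of each, and add ones to the end until the length is $n-1$. The resulting words $w\neq w'$ still have the same $k$-decks in the same range, since a subword of a concatenation splits into subwords of its pieces. Both begin with $0$, end with $1$, and contain at least three zeros and more ones than zeros.

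Let $V_w$ consist of the points $p_i=(i,w_i)$ for $i\in[n-1]$, together with $o=(0,n)$. For $i<j$,
$$
\det(p_i-o,p_j-o)=n(j-i)+iw_j-jw_i>0.
$$
For $i<j<l$, the orientation of $(p_i,p_j,p_l)$ is positive if $w_iw_jw_l$ is one of $001,100,101$, negative if it is one of $010,011,110$, and zero otherwise. So the order type of a subset of $V_w$ is determined by the corresponding subword of $w$ and by whether the subset contains $o$. It follows that $V_w$ and $V_{w'}$ have the same $k$-deck for all $k\leq\exp(c_0\sqrt{\log N})$.

Suppose a bijection $V_w\rightarrow V_{w'}$ preserves all orientations or reverses all of them. In each set, the only lines containing three points are the two horizontal lines at heights $0$ and $1$, and the upper one contains more points. So the bijection fixes $o$ and preserves heights. The triples through $o$ show that it either preserves or reverses the order of the indices. Reversal is impossible, because both words begin with $0$ and end with $1$. Hence $w=w'$, a contradiction.

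For (2), let $\chi$ be the chirotope given by the signs of determinants of the vector configuration in $\mathbb{R}^r$ which contains $i$ copies of the $i$th unit vector, for each $i\in[r]$. Its parallel classes have different sizes. So an isomorphism from $\chi$ to $-\chi$ would fix each class setwise, which is impossible since such a map preserves $\chi$. Deleting the only copy of the first unit vector leaves the zero map. Deleting a copy of the $i$th unit vector, for $i\geq2$, leaves two classes of size $i-1$, and exchanging them negates the chirotope. Thus $\chi$ and $-\chi$ have the same $(n-1)$-deck. \qed

\appendix

\section{Parallel elements}

The following fact was used in Lemma \ref{lem:sort}. It is well known, and we include a proof from Definition \ref{def:chir}.

\begin{fact}\label{fact:parallel}
Suppose $\chi$ is a chirotope of rank $r\geq2$ on $V$, and $u,v$ are parallel non-loops. Then there is $\eta\in\{-1,1\}$ such that $\chi(v,\bar w)=\eta\chi(u,\bar w)$ for all $\bar w\in V^{r-1}$.
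\end{fact}
\begin{proof}
Since $u$ and $v$ are parallel, $\chi(u,\bar w)$ and $\chi(v,\bar w)$ are nonzero for the same tuples $\bar w$. These tuples enumerate the bases of the contraction of the underlying matroid by $u$. For such a tuple, $\eta(\bar w)=\chi(u,\bar w)\chi(v,\bar w)$ depends only on its set of entries. Any two bases of a matroid are joined by a sequence of single exchanges. So it suffices to show $\eta(w,\bar x)=\eta(y,\bar x)$ whenever both are defined.

Apply Definition \ref{def:chir}(2) to $u,v,w,y$ and $\bar x$. The first term is zero and the other two are not, so
$$
\chi(u,w,\bar x)\chi(v,y,\bar x)=\chi(u,y,\bar x)\chi(v,w,\bar x).
$$
Multiplying both sides by $\chi(v,w,\bar x)\chi(v,y,\bar x)$ gives $\eta(w,\bar x)=\eta(y,\bar x)$.
\end{proof}

\end{document}
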